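\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Var}{Var}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\En{\mathcal{E}}
\def\Xb{\overline{X^\pi(\sigma_n)}}
\def\dto{\overset{d}{\rightarrow}}
\def\Br{\mathsf{B}}

\title{Limit Theorems for Permutation Patterns of Growing Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We count the occurrences of a classical pattern of length $k$ in a uniform random permutation of size $n$, where $k$ may grow with $n$. The central limit theorem holds for all patterns exactly when $k=o(n^{2/5})$, and for almost all patterns exactly when $k=o(n^{1/2})$. We give a speed of convergence in both ranges and limit laws at both thresholds. For $k$ of order $n^{2/5}$, the number of increasing subsequences is governed by the KPZ equation; this settles Pinsky's problem on its law of large numbers. For $k\sim\lambda\sqrt n$ with $\lambda<\sqrt2$, the count of almost every pattern, divided by its mean, converges to one and the same polymer partition function, built on two independent Brownian bridges. The relative variance diverges from $\lambda=\sqrt2$ on.
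\end{abstract}

\section{Introduction}

Let $X^\pi(\sigma_n)$ be the number of occurrences of a pattern $\pi$ of length $k$ in a uniform random permutation $\sigma_n$ of size $n$. Its mean is $\binom nk/k!$ whatever $\pi$ is, so patterns can typically occur only up to lengths of order $\sqrt n$. Over this range the count passes from a Gaussian variable, for fixed $k$, to the kind of object studied in the theory of longest increasing subsequences.

This article addresses the following problem: up to which length does the count stay Gaussian, how does the answer depend on $\pi$, and what replaces the Gaussian law afterwards?

\bigskip

Here is what was known.
\begin{itemize}
\item For a fixed classical pattern, asymptotic normality was proved by B\'ona \cite{Bona} and by Janson, Nakamura and Zeilberger \cite{JNZ}. Hofer \cite{Hofer} obtained it for fixed vincular patterns, with an error $\mathcal O(n^{-1/2})$ in Kolmogorov distance.
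\item Later work treats constrained $U$-statistics \cite{JansonU}, conjugacy classes \cite{Dubach,FK} and small-ball probabilities \cite{Schein}. The pattern is always fixed.
\item For the increasing pattern of growing length, the second moment was studied by Lifschitz and Pittel \cite{LP} and by Pinsky \cite{Pinsky1}. Pinsky showed that the variance is negligible compared with the squared mean if and only if $k=o(n^{2/5})$. In \cite{Pinsky2} he showed that the law of large numbers fails when $k/n^{4/9}\to\infty$, and left open the existence and the value of a critical exponent in $[2/5,4/9]$.
\item For long subsequences of random \emph{words}, normal and log-normal limits were obtained by Janson and Szpankowski \cite{JS}.
\end{itemize}
We know of no earlier limit law for counts of general classical patterns of growing length.

\bigskip

We now describe our results. Write $\Xb$ for the standardized count, $Z$ for a standard normal variable and $d_K$ for the Kolmogorov distance. In Section \ref{sec_CLT} we prove that, with an absolute constant $C$ and for all $2\le k\le n$,
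\[
\max_{\pi\in S_k}d_K\bigl(\Xb,Z\bigr)\le \frac{Ck^{5/4}}{\sqrt n},
\qquad
\frac1{k!}\sum_{\pi\in S_k}d_K\bigl(\Xb,Z\bigr)\le \frac{Ck}{\sqrt n}.
\]
Neither range can be enlarged. Unless $k=o(n^{2/5})$, the increasing pattern satisfies neither the central limit theorem nor the law of large numbers, so Pinsky's exponent is $2/5$. Unless $k=o(n^{1/2})$, no sequence of patterns satisfies either of them.

In Section \ref{sec_crit} we find the limits of $R=X^\pi(\sigma_n)/\E[X^\pi(\sigma_n)]$ at the two thresholds.
\begin{itemize}
\item If $\pi$ is increasing and $k^{5/2}/n\to\theta\in(0,\infty)$, then $R$ converges to the normalized solution of the stochastic heat equation, whose logarithm is the solution of the KPZ equation.
\item If $k/\sqrt n\to\lambda\in(0,\sqrt2)$, then for almost all patterns $R$ converges to the positive variable formally given by
\[
\mathcal P_\lambda=\E_{\Br,\Br'}\Bigl[\,:\!\exp\!:\Bigl(\lambda\int_0^1\!\!\int_0^1\xi(s,\Br_s,t,\Br'_t)\,ds\,dt\Bigr)\Bigr].
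\]
Here $\xi$ is a four-dimensional white noise and $\Br,\Br'$ are independent Brownian bridges. If instead $\lambda\ge\sqrt2$, then $\Var(R)\to\infty$ for almost all patterns.
\end{itemize}

\bigskip

A few words on the proofs. As in \cite{JNZ}, we view the count as a $U$-statistic. As in \cite{Hofer}, the real work lies in the variance, which must now be controlled uniformly in $\pi$. A lower bound comes from the leftmost entries of the pattern, whose positions are too rigid to average out. For upper bounds, we encode two overlapping occurrences by two lattice paths, one for positions and one for values.

To identify the limits, we use that $R$ is the density of a model in which one occurrence is planted. Planting shifts suitable linear statistics, and a second moment computation shows that these statistics asymptotically determine $R$. This step is modelled on small subgraph conditioning \cite{JansonContig} and on the description of Gaussian multiplicative chaos by random shifts \cite{Shamov}. The stochastic heat equation is known to arise from directed polymers in weak disorder \cite{AKQ,CSZ}, including polymers in a Poisson environment \cite{Cosco}.

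\bigskip

Some questions remain open.
\begin{itemize}
\item For typical patterns and $\lambda\ge\sqrt2$ we only prove that the variance of $R$ diverges. A non-rigorous replica computation suggests that a positive limit survives up to $\lambda=\sqrt3$.
\item For $n^{2/5}\ll k\ll n^{1/2}$, normality depends on the pattern. We do not have a necessary and sufficient condition for an individual sequence of patterns.
\item We treat classical patterns only. For vincular patterns, we expect the exponents to depend on the block sizes.
\end{itemize}

\bigskip

Section \ref{sec_prelim} collects notation and tools. The limit theorems are proved in Sections \ref{sec_CLT} and \ref{sec_crit}. All of them rest on Theorem \ref{thm_var}, whose proof occupies Section \ref{sec_var} and is independent of those two sections.

\section{Background and notation}\label{sec_prelim}

The letters $C,c$ denote positive absolute constants that may change from line to line. We write $[k]=\{1,\dots,k\}$ and $(n)_j=n(n-1)\cdots(n-j+1)$, and $\|\cdot\|$ is the $L^2$ norm. In asymptotic statements, $k=k(n)\in[2,n]$ and $\pi\in S_k$ depend on $n$. A statement holds for \emph{almost all patterns} if there are sets $\mathcal G_n\subseteq S_k$ with $|\mathcal G_n|/k!\to1$ such that it holds along every sequence with $\pi\in\mathcal G_n$.

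\subsection{Random points and the planted model}

Let $U_1,\dots,U_n$ be independent uniform points of $[0,1]^2$. The ranks of their ordinates, read from left to right, form a uniform permutation $\sigma_n$. Let $F(z_1,\dots,z_k)$ equal $k!$ if the points $z_1,\dots,z_k$ form the pattern $\pi$, and $0$ otherwise. Then
\[
R=\frac{X^\pi(\sigma_n)}{\E[X^\pi(\sigma_n)]}=\binom nk^{-1}\sum_{I\subseteq[n],\,|I|=k}F(U_I).
\]
Let $x_1<\dots<x_k$ and $y_1<\dots<y_k$ be the order statistics of two independent uniform samples in $[0,1]$. The function $F$ is the density of the points $(x_i,y_{\pi(i)})$, listed in random order. Hence $R$ is the density, with respect to $\P$, of the \emph{planted law} $\P^*$. Under $\P^*$, a uniformly chosen set of $k$ points is a sample from $F$, and the other $n-k$ points are independent and uniform.

We use two standard facts on order statistics. First, $\Var(x_i)\le\min(i/k^2,\,1/(4k))$. Second, the process $\sqrt k\,(x_{\lceil ks\rceil}-s)$ converges in law to a Brownian bridge, for the uniform topology.

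\subsection{The Hoeffding decomposition}

Let $F_j$ be the marginal density of $j$ of the $k$ arguments of $F$. If $\phi_i(x)=k\binom{k-1}{i-1}x^{i-1}(1-x)^{k-i}$ denotes the density of $x_i$, then
\[
F_1(x,y)=\frac1k\sum_{i=1}^k\phi_i(x)\,\phi_{\pi(i)}(y).
\]
Since $\sum_i\phi_i=k$, we have $0\le F_1\le k$. Define
\[
\En(\pi)=\|F_1-1\|^2,\qquad A_j(\pi)=\frac{j!}{k^{2j}}\binom kj^2\|F_j\|^2,
\]
so that $A_0=1$ and $A_1=1+\En$.

Let $f_j$ be the orthogonal projection of $F_j$ on the functions that are centered in each argument. The Hoeffding decomposition \cite{Hoeffding} writes $R$ as an orthogonal sum
\[
R=1+\sum_{j=1}^kR_j,\qquad R_j=\binom kj\binom nj^{-1}\sum_{|J|=j}f_j(U_J).
\]
As $f_1=F_1-1$ and $\|f_j\|\le\|F_j\|$, we get
\begin{equation}\label{eq_hoeff}
\Var(R_1)=\frac{k^2}{n}\En,\qquad \Var(R_j)\le A_j\frac{k^{2j}}{(n)_j}.
\end{equation}
Moreover $\E[F(U_I)F(U_{I'})]=\|F_j\|^2$ when $|I\cap I'|=j$. Summing over $I$ and $I'$ gives
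\begin{equation}\label{eq_second}
\E[R^2]=\sum_{j=0}^kA_j\,k^{2j}\frac{(n-k)_{k-j}}{(n)_k}.
\end{equation}
The coefficient of $A_j$ in \eqref{eq_second} is at most $(k^2/(n-k))^j$. If $k/\sqrt n\to\lambda$, it tends to $\lambda^{2j}e^{-\lambda^2}$ for each fixed $j$.

\subsection{Two normal approximations}

The first tool is a consequence of \cite[Theorem 2.1]{ChenShao}.

\begin{proposition}\label{prop_CS}
Let $U_1,\dots,U_n$ be independent and let $L=\sum_ig_i$, where $g_i$ is a centered function of $U_i$ and $\Var(L)=1$. Let $\Delta$ be a function of $U_1,\dots,U_n$, and let $\Delta_i$ be a function of $(U_l)_{l\ne i}$. Then
\[
d_K(L+\Delta,Z)\le 6.1\sum_i\E|g_i|^3+\E|L\Delta|+\sum_i\E|g_i(\Delta-\Delta_i)|.
\]
\end{proposition}

The second combines two facts that can be found in \cite{Pitman}. A hypergeometric variable has the law of a sum of independent Bernoulli variables, and such sums satisfy a uniform local limit theorem.

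\begin{proposition}\label{prop_hyp}
If $H$ is a sum of independent hypergeometric variables and $\Var(H)=v>0$, then $\max_a\P(H=a)\le(2\pi v)^{-1/2}+C/v$. In particular $\max_a\P(H=a)\le C(1+v)^{-1/2}$, also when $v=0$.
\end{proposition}

\subsection{Two continuum polymers}\label{sec_polymers}

Let $\mathbb S=(0,1)\times\R$. For a Brownian bridge $\Br$, let $\mu_\Br$ be the image of Lebesgue measure under $s\mapsto(s,\Br_s)$. The measure $\E[\mu_\Br^{\otimes j}]$ has a density $\rho_j$ on $\mathbb S^j$, given by the joint density of $(\Br_{s_1},\dots,\Br_{s_j})$. The integral of $\rho_j^2$ over the space variables is the density at $0$ of the difference of two independent such vectors. With $s_0=0$ and $s_{j+1}=1$, Dirichlet's integral and the duplication formula give
\begin{equation}\label{eq_rho}
\|\rho_j\|^2=j!\,\sqrt{4\pi}\int_{s_1<\dots<s_j}\prod_{l=0}^j\frac{1}{\sqrt{4\pi(s_{l+1}-s_l)}}\,ds
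=\frac{j!\,2^{-j}\sqrt\pi}{\Gamma(\frac{j+1}2)}=\Gamma\Bigl(1+\frac j2\Bigr).
\end{equation}
Let $I_j$ denote the $j$-fold Wiener--It\^o integral with respect to a white noise $\xi$ (see \cite{JansonGHS}). Taking $\xi$ on $\mathbb S$ in the first formula and on $\mathbb S\times\mathbb S$ in the second, we set
\[
\mathcal K_\beta=\sum_{j\ge0}\frac{\beta^j}{j!}I_j(\rho_j),\qquad
\mathcal P_\lambda=\sum_{j\ge0}\frac{\lambda^j}{j!}I_j(\rho_j\otimes\rho_j).
\]
By \eqref{eq_rho}, the second moments of these series are
\begin{equation}\label{eq_V}
\sum_{j\ge0}\frac{\Gamma(1+j/2)}{j!}\beta^{2j}\qquad\text{and}\qquad
\sum_{j\ge0}\kappa_j\lambda^{2j},\quad\text{where }\kappa_j=\frac{\Gamma(1+j/2)^2}{j!}\sim2^{-j}\sqrt{\frac{\pi j}2}.
\end{equation}
Thus $\mathcal K_\beta$ is defined for all $\beta$, and $\mathcal P_\lambda$ for $\lambda<\sqrt2$. The first series is the chaos expansion of $\sqrt{2\pi}\,\mathcal H(1,0)$, where $\mathcal H$ solves the stochastic heat equation
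\[
\partial_s\mathcal H=\tfrac12\partial_a^2\mathcal H+\beta\,\mathcal H\,\xi,\qquad\mathcal H(0,\cdot)=\delta_0 .
\]
The function $\log\mathcal H$ is the narrow wedge solution of the KPZ equation. Its one-point law is computed in \cite{ACQ}.

We approximate both variables in the same way. Let $(\mathcal X,\mu,\gamma,\varrho_j)$ stand either for $(\mathbb S,\mu_\Br,\beta,\rho_j)$ or for $(\mathbb S^2,\mu_\Br\otimes\mu_{\Br'},\lambda,\rho_j\otimes\rho_j)$, with $\Br,\Br'$ independent. Let $V\in[1,\infty]$ be the corresponding sum in \eqref{eq_V}. Fix an orthonormal basis $(e_\alpha)_{\alpha\ge1}$ of $L^2(\mathcal X)$ made of smooth compactly supported functions, and put
\[
\xi_\alpha=I_1(e_\alpha),\qquad h_\alpha=\gamma\int e_\alpha\,d\mu,\qquad
M_m=\E_\mu\Bigl[\exp\sum_{\alpha\le m}\bigl(h_\alpha\xi_\alpha-\tfrac12h_\alpha^2\bigr)\Bigr].
\]
Here $\mu$ is independent of $\xi$, and each $h_\alpha$ is bounded. The variable $M_m$ is the density of the law of $(\xi_\alpha+h_\alpha)_{\alpha\le m}$ with respect to that of $(\xi_\alpha)_{\alpha\le m}$. Expanding the exponential gives $M_m=\sum_j\gamma^jI_j(\Pi_m^{\otimes j}\varrho_j)/j!$, where $\Pi_m$ is the projection on the span of $e_1,\dots,e_m$. Therefore $\E[M_m^2]$ increases to $V$. If $V<\infty$, the martingale $M_m$ converges almost surely and in $L^2$ to $M=\mathcal K_\beta$ or $M=\mathcal P_\lambda$, respectively.

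This limit is almost surely positive. Indeed, deleting the first $m$ terms in the exponent of $M_{m'}$ changes $M_{m'}$ by a factor that is bounded above and below independently of $m'$. So $\{M=0\}$ is a tail event, and it has probability $0$ because $\E[M]=1$.

\section{Central limit theorem}\label{sec_CLT}

\begin{theorem}\label{thm_CLT}
There is an absolute constant $C$ such that, for all $2\le k\le n$,
\[
\max_{\pi\in S_k}d_K\bigl(\Xb,Z\bigr)\le \frac{Ck^{5/4}}{\sqrt n}
\qquad\text{and}\qquad
\frac1{k!}\sum_{\pi\in S_k}d_K\bigl(\Xb,Z\bigr)\le \frac{Ck}{\sqrt n}.
\]
Consequently, $\Xb\dto Z$ for every sequence of patterns if $k=o(n^{2/5})$, and for almost all patterns if $k=o(n^{1/2})$.
\end{theorem}

\begin{theorem}\label{thm_sharp}
\begin{enumerate}
\item[(a)] If some sequence of patterns satisfies $\Xb\dto Z$, or $R\to1$ in probability, then $k=o(n^{1/2})$.
\item[(b)] For $\pi=12\dots k$, each of these two properties is equivalent to $k=o(n^{2/5})$. If $k/n^{2/5}\to\infty$, then $R\to0$ in probability.
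\end{enumerate}
\end{theorem}

\subsection{Speed of convergence}

\begin{proof}[Proof of Theorem \ref{thm_CLT}]
By Theorem \ref{thm_var}(a), whose proof is postponed, we have $\En\ge c$. Put $s^2=\Var(R_1)$ and
\[
L=\frac{R_1}s,\qquad\Delta=\frac1s\sum_{j\ge2}R_j,\qquad\Delta_i=\E[\Delta\mid U_l,\ l\ne i],\qquad\eta^2=\frac1{s^2}\sum_{j\ge2}j\Var(R_j).
\]
By orthogonality, $\E[\Delta^2]\le\sum_i\E[(\Delta-\Delta_i)^2]=\eta^2$. The summands $g_i=f_1(U_i)/\sqrt{n\En}$ of $L$ are bounded by $Ck/\sqrt n$. Proposition \ref{prop_CS} and the Cauchy--Schwarz inequality give $d_K(L+\Delta,Z)\le Ck/\sqrt n+2\eta$. The variable $\Xb$ is $L+\Delta$ divided by a number in $[1,1+\eta]$, hence
\[
d_K\bigl(\Xb,Z\bigr)\le\frac{Ck}{\sqrt n}+3\eta .
\]
Both claims are trivial unless their right-hand sides are small. We may therefore assume $n\ge2k$, and \eqref{eq_hoeff} yields
\[
\eta^2\le\frac{n}{k^2\En}\sum_{j\ge2}jA_j\Bigl(\frac{2k^2}n\Bigr)^j .
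\]
Theorem \ref{thm_var}(b) and the bound $A_1=1+\En\le C\En$ give
\[
\eta^2\le C\sum_{j\ge2}j\Bigl(\frac{Ck^{5/2}}n\Bigr)^{j-1}\le \frac{Ck^{5/2}}n
\]
when $k^{5/2}/n$ is small. This is the first claim. By Theorem \ref{thm_var}(d), the average of $\eta^2$ over $\pi$ is at most $C\sum_{j\ge2}j^2(k^2/n)^{j-1}$, which is at most $Ck^2/n$ when $k^2/n$ is small. The second claim follows by Jensen's inequality.
\end{proof}

\subsection{Optimality of the ranges}

\begin{proof}[Proof of Theorem \ref{thm_sharp}]
Since $R\ge0$, we have $\Xb\ge-\Var(R)^{-1/2}$. A normal limit thus forces $\Var(R)\to0$, and so $R\to1$ in probability. As $R\ge0$ and $\E[R]=1$, the latter implies $\E|R-1|\to0$.

Let $D\subseteq[0,1]^2$ have area $p$, and let $N$ be the number of points $U_l$ in $D$. Under $\P^*$ we have $N=N'+Y$, where $N'$ is binomial with parameters $(n-k,p)$, and $Y\in[0,k]$ is independent of $N'$ with mean $k\int_DF_1$. Hence
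\[
\E[(R-1)(N-np)]=k\int_D(F_1-1),\qquad \E[(R+1)(N-np)^2]\le2np+k^2 .
\]
By the Cauchy--Schwarz inequality and $|R-1|\le R+1$,
\begin{equation}\label{eq_TV}
\E|R-1|\ge\frac{k^2}{2np+k^2}\Bigl(\int_D(F_1-1)\Bigr)^2 .
\end{equation}
For the set $D$ of Theorem \ref{thm_var}(a), the right-hand side stays away from $0$ along any subsequence with $k\ge\varepsilon\sqrt n$. This proves (a).

For the increasing pattern take $D=\{|x-y|\le K/\sqrt k\}$. Then $p\le2K/\sqrt k$, and Chebyshev's inequality gives $\int_DF_1\ge1-1/(2K^2)$. With $K=1$, the right-hand side of \eqref{eq_TV} stays away from $0$ along any subsequence with $k\ge\varepsilon n^{2/5}$. Together with Theorem \ref{thm_CLT}, this proves the equivalences in (b).

Finally let $k/n^{2/5}\to\infty$, fix $K$, and let $\mathcal A=\{N\ge np+k/4\}$. Since $np=o(k^2)$, we have $\P(\mathcal A)\to0$, and also $N'=np+o(k)$ in $\P^*$-probability. By Markov's inequality $\P^*(Y<k/2)\le K^{-2}$. Thus $\E[R\,\mathbf 1_{\mathcal A^c}]=\P^*(\mathcal A^c)\le K^{-2}+o(1)$. As $K$ is arbitrary, $R\to0$ in probability.
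\end{proof}

\section{Limit laws at the thresholds}\label{sec_crit}

\begin{theorem}\label{thm_KPZ}
Let $\pi=12\dots k$ and $k^{5/2}/n\to\theta\in(0,\infty)$. Then $R\dto\mathcal K_\beta$, where $\beta^2=\theta/\sqrt2$.
\end{theorem}

\begin{theorem}\label{thm_typical}
Let $k/\sqrt n\to\lambda\in(0,\infty)$. The following holds for almost all patterns.
\begin{enumerate}
\item[(a)] If $\lambda<\sqrt2$, then $R\dto\mathcal P_\lambda$ and $\E[R^2]\to\sum_{j\ge0}\kappa_j\lambda^{2j}$.
\item[(b)] If $\lambda\ge\sqrt2$, then $\E[R^2]\to\infty$.
\end{enumerate}
\end{theorem}

The limits being positive, $\log X^\pi(\sigma_n)-\log\E[X^\pi(\sigma_n)]$ also converges in law in Theorems \ref{thm_KPZ} and \ref{thm_typical}(a).

\subsection{A convergence criterion}

We use the notation of Section \ref{sec_polymers}, for either polymer.

\begin{lemma}\label{lemma_crit}
Consider a sequence of patterns with $k=o(n)$. Assume that there are centered functions $g_\alpha$ on $[0,1]^2$, depending on $n$, such that:
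\begin{enumerate}
\item[(i)] $\langle g_\alpha,g_{\alpha'}\rangle\to\mathbf 1_{\alpha=\alpha'}$ and $\|g_\alpha\|_\infty=o(\sqrt n)$ for all $\alpha,\alpha'$;
\item[(ii)] $\bigl(n^{-1/2}\sum_{i=1}^kg_\alpha(x_i,y_{\pi(i)})\bigr)_{\alpha\le m}\dto(h_\alpha)_{\alpha\le m}$ for every $m$.
\end{enumerate}
Then $\liminf\E[R^2]\ge V$. If moreover $\limsup\E[R^2]\le V<\infty$, then $R\dto M$.
\end{lemma}

\begin{proof}
Let $Y_n=(n^{-1/2}\sum_{l=1}^ng_\alpha(U_l))_{\alpha\le m}$ and $Y=(\xi_\alpha)_{\alpha\le m}$. By (i) and Lindeberg's theorem, $Y_n\dto Y$ under $\P$. Under $\P^*$, the $n-k$ uniform points have the same limiting contribution, and they are independent of the planted points. So (ii) gives $Y_n\dto Y+(h_\alpha)_{\alpha\le m}$ under $\P^*$. For a bounded continuous function $\Phi$, this says $\E[R\,\Phi(Y_n)]\to\E[M_m\Phi(Y)]$. Expanding the squares, we obtain
\begin{equation}\label{eq_square}
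\E[(R-\Phi(Y_n))^2]=\E[R^2]-\E[M_m^2]+\E[(M_m-\Phi(Y))^2]+o(1).
\end{equation}
The left-hand side is nonnegative, and $\Phi(Y)$ can be taken arbitrarily close to $M_m$ in $L^2$. Hence $\liminf\E[R^2]\ge\E[M_m^2]$ for all $m$, which is the first claim.

Under the additional assumption, the upper limit of \eqref{eq_square} is at most
\[
\E[M^2]-\E[M_m^2]+\E[(M_m-\Phi(Y))^2]=\E[(M-\Phi(Y))^2].
\]
This is arbitrarily small for suitable $m$ and $\Phi$. Since $\Phi(Y_n)\dto\Phi(Y)$, we conclude that $R\dto M$.
\end{proof}

\subsection{The increasing pattern}

\begin{proof}[Proof of Theorem \ref{thm_KPZ}]
Put
\[
G_\alpha(x,y)=(k/2)^{1/4}\,e_\alpha\bigl(x,\sqrt{k/2}\,(y-x)\bigr),\qquad g_\alpha=G_\alpha-\textstyle\int G_\alpha .
\]
For large $k$ the functions $G_\alpha$, $\alpha\le m$, are supported in the unit square and orthonormal. Also $\int G_\alpha=\mathcal O(k^{-1/4})$ and $\|G_\alpha\|_\infty=\mathcal O(k^{1/4})$. So (i) holds. Next,
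\[
\frac1{\sqrt n}\sum_{i=1}^kg_\alpha(x_i,y_i)=\frac{k^{5/4}}{2^{1/4}\sqrt n}\cdot\frac1k\sum_{i=1}^ke_\alpha\bigl(x_i,\sqrt{k/2}\,(y_i-x_i)\bigr)+\mathcal O\Bigl(\frac{k^{3/4}}{\sqrt n}\Bigr).
\]
The process $\sqrt{k/2}\,(y_{\lceil ks\rceil}-x_{\lceil ks\rceil})$ converges to a standard Brownian bridge. These sums therefore converge jointly to $\beta\int_0^1e_\alpha(s,\Br_s)\,ds$, which is (ii).

Finally, insert Theorem \ref{thm_var}(c) into \eqref{eq_second}. Since $\sqrt{k/2}\cdot k^2/(n-k)\to\beta^2$, dominated convergence gives $\limsup\E[R^2]\le\sum_j\beta^{2j}\Gamma(1+j/2)/j!=V$. Lemma \ref{lemma_crit} applies.
\end{proof}

\subsection{Typical patterns}

In this subsection $\pi$ is uniform in $S_k$ and independent of all other variables. We write $\approx$ when the difference of the two sides tends to $0$ in probability. We first need a law of large numbers.

\begin{lemma}\label{lemma_pairs}
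Fix $K$. Let $b(i,l)$ and $c(i,l,i',l')$ be arrays indexed by $[k]$ and bounded by $K$ in absolute value. Assume that $c$ vanishes unless $|i-i'|\le K\sqrt k$ and $|l-l'|\le K\sqrt k$. Then, uniformly in the arrays,
\[
\frac1k\sum_ib(i,\pi(i))\approx\frac1{k^2}\sum_{i,l}b(i,l),\qquad
\frac1k\sum_{i\ne i'}c(i,\pi(i),i',\pi(i'))\approx\frac1{k^3}\sum_{i,l,i',l'}c(i,l,i',l').
\]
\end{lemma}

\begin{proof}
In the first relation, the left-hand side has the stated mean and variance $\mathcal O(1/k)$.

Call $\Sigma$ the right-hand side of the second relation. There are $\mathcal O(k^{3/2})$ pairs of indices at distance at most $K\sqrt k$, and $k$ of them are diagonal. So $\Sigma=\mathcal O(1)$, and the left-hand side has mean $\Sigma+\mathcal O(k^{-1/2})$. Its second moment is a sum over two such pairs of positions and two such pairs of values. Among the $\mathcal O(k^3)$ quadruples formed by two pairs, only $\mathcal O(k^{5/2})$ contain a repetition. Hence the terms with four distinct positions contribute $\Sigma^2+\mathcal O(k^{-1/2})$. The terms with $v\in\{2,3\}$ distinct positions contribute $\mathcal O(k^{-2}\,k^{-v}\,(k^{(v+1)/2})^2)=\mathcal O(1/k)$.
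\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_typical}]
We attach a test function to each entry of the pattern. For $i,l\in[k]$ let
\[
e_\alpha^{i,l}(x,y)=e_\alpha\Bigl(\tfrac ik,\ \sqrt k\,\bigl(x-\tfrac ik\bigr),\ \tfrac lk,\ \sqrt k\,\bigl(y-\tfrac lk\bigr)\Bigr).
\]
For large $k$, this function is supported in a box of side $\mathcal O(k^{-1/2})$ inside the unit square. Put
\[
G_\alpha=\sum_ie_\alpha^{i,\pi(i)},\qquad\bar G_\alpha=\frac1k\sum_{i,l}e_\alpha^{i,l},\qquad g_\alpha=G_\alpha-\bar G_\alpha-\int(G_\alpha-\bar G_\alpha).
\]
Then $\|G_\alpha\|_\infty=\mathcal O(\sqrt k)=o(\sqrt n)$ and $\|\bar G_\alpha\|_\infty=\mathcal O(1)$. Lemma \ref{lemma_pairs} gives $\int(G_\alpha-\bar G_\alpha)\approx0$.

\emph{Condition (i).} Apply Lemma \ref{lemma_pairs} to $c(i,l,i',l')=k\langle e_\alpha^{i,l},e_{\alpha'}^{i',l'}\rangle$. In $\langle G_\alpha,G_{\alpha'}\rangle$, the sum of the terms with $i\ne i'$ is $\approx\langle\bar G_\alpha,\bar G_{\alpha'}\rangle$. The sum of the terms with $i=i'$ is $\approx k^{-2}\sum_{i,l}c(i,l,i,l)$, a Riemann sum for $\langle e_\alpha,e_{\alpha'}\rangle$. The same lemma gives $\langle G_\alpha,\bar G_{\alpha'}\rangle\approx\langle\bar G_\alpha,\bar G_{\alpha'}\rangle$. Therefore $\langle g_\alpha,g_{\alpha'}\rangle\approx\mathbf 1_{\alpha=\alpha'}$.

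\emph{Condition (ii).} Condition on the order statistics. Up to an event of probability that is small for large $K$, we may assume that $|x_i-i/k|$ and $|y_i-i/k|$ are at most $K/\sqrt k$ for all $i$. Then Lemma \ref{lemma_pairs} applies to $c(i,l,i',l')=e_\alpha^{i,l}(x_{i'},y_{l'})$, and
\begin{align*}
\frac1k\sum_{i'}G_\alpha(x_{i'},y_{\pi(i')})&\approx\frac1{k^2}\sum_{i,l}e_\alpha^{i,l}(x_i,y_l)+\frac1{k^2}\sum_{i',l'}\bar G_\alpha(x_{i'},y_{l'}),\\
\frac1k\sum_{i'}\bar G_\alpha(x_{i'},y_{\pi(i')})&\approx\frac1{k^2}\sum_{i',l'}\bar G_\alpha(x_{i'},y_{l'}).
\end{align*}
Subtracting, we find
\[
\frac1{\sqrt n}\sum_ig_\alpha(x_i,y_{\pi(i)})\approx\frac\lambda{k^2}\sum_{i,l}e_\alpha^{i,l}(x_i,y_l).
\]
The right-hand side does not involve $\pi$. Jointly in $\alpha$, it converges in law to
\[
\lambda\int_0^1\!\!\int_0^1e_\alpha(s,\Br_s,t,\Br'_t)\,ds\,dt=h_\alpha .
\]

\emph{Conclusion.} Realize the random patterns for all $n$ on one probability space. We have checked countably many convergences in probability. So every subsequence has a further subsequence along which, almost surely, the patterns satisfy (i) and (ii). Write $v(\pi)=\E[R^2\mid\pi]$. By Lemma \ref{lemma_crit}, the probability that $v(\pi)\ge V'$ tends to $1$ for each $V'<V$. If $\lambda\ge\sqrt2$, then $V=\infty$ by \eqref{eq_V}, and (b) follows.

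Let $\lambda<\sqrt2$. By \eqref{eq_second}, Theorem \ref{thm_var}(d) and dominated convergence,
\[
\limsup\E[v(\pi)]\le e^{-\lambda^2}\sum_{j\ge0}\lambda^{2j}\sum_{f=0}^j\frac{\kappa_f}{(j-f)!}=\sum_{f\ge0}\kappa_f\lambda^{2f}=V.
\]
Combined with the lower bound, this gives $v(\pi)\to V$ in probability. Passing again to subsequences, Lemma \ref{lemma_crit} shows that the L\'evy distance between the conditional law of $R$ given $\pi$ and the law of $\mathcal P_\lambda$ tends to $0$ in probability. This proves (a).
\end{proof}

\section{Variance estimates}\label{sec_var}

It remains to prove the estimates used above.

\begin{theorem}\label{thm_var}
Let $k\ge2$, $1\le j\le k$ and $\pi\in S_k$.
\begin{enumerate}
\item[(a)] We have $\En(\pi)\ge c$. If $k\ge2^{10}$, there is a set $D\subseteq[0,1]^2$ with $\int_D(F_1-1)\ge2^{-13}$.
\item[(b)] We have $A_j(\pi)\le A_1(\pi)\,(C\sqrt k)^{j-1}$.
\item[(c)] We have
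\[
A_j(12\dots k)\le C\sqrt j\;\Bigl(\frac k2\Bigr)^{j/2}\frac{\Gamma(1+j/2)}{j!}.
\]
For fixed $j$ and $k\to\infty$, the factor $C\sqrt j$ can be replaced by $1+o(1)$.
\item[(d)] The average $\bar A_j$ of $A_j(\pi)$ over $S_k$ satisfies $\bar A_j\le Cj2^{-j}$. For fixed $j$,
\[
\limsup_{k\to\infty}\bar A_j\le\sum_{f=0}^j\frac{\kappa_f}{(j-f)!}.
\]
\end{enumerate}
\end{theorem}

\subsection{Lower bound}

\begin{proof}[Proof of Theorem \ref{thm_var}(a)]
Let $k\ge2^{10}$ and $m=\lfloor2^{-10}k\rfloor$. For $i\le m$ consider the box
\[
D_i=\bigl\{(x,y):\ |x-\E[x_i]|\le2\sqrt m/k,\ \ |y-\E[y_{\pi(i)}]|\le1/\sqrt k\bigr\}.
\]
By Chebyshev's inequality, $D_i$ contains $(x_i,y_{\pi(i)})$ with probability at least $1/2$. Let $D$ be the part of $\bigcup_{i\le m}D_i$ lying in the unit square. Then $\int_DF_1\ge m/(2k)$, while the area of $D$ is at most $8(m/k)^{3/2}\le m/(4k)$. Hence $\int_D(F_1-1)\ge m/(4k)\ge2^{-13}$, and so $\En\ge2^{-26}$.

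Finitely many patterns remain. For each of them $\En>0$, because $F_1$ is a polynomial and $F_1(0,y)=\phi_{\pi(1)}(y)$ is not constant.
\end{proof}

\subsection{Overlaps and lattice paths}

Let $S=\{s_1<\dots<s_j\}$ and $S'=\{s'_1<\dots<s'_j\}$ be subsets of $[k]$. We call the pairs $(s_l,s_l')$ the \emph{pins} of $(S,S')$. Let $w(S,S')$ be the number of paths from $(0,0)$ to $(k,k)$ with east, north and diagonal unit steps, whose diagonal steps end exactly at the pins. With $s_0=s_0'=0$ and $s_{j+1}=s'_{j+1}=k+1$,
\[
w(S,S')=\prod_{l=0}^j\binom{d_l+d'_l}{d_l},\qquad d_l=s_{l+1}-s_l-1,\quad d'_l=s'_{l+1}-s'_l-1 .
\]
Write $S\sim_\pi S'$ if $\pi$ induces the same pattern on $S$ and on $S'$. In that case the pins of $(\pi(S),\pi(S'))$ are the pairs $(\pi(s_l),\pi(s_l'))$.

\begin{lemma}\label{lemma_paths}
For $0\le j\le k$ we have $A_j(\pi)=a_jN_j(\pi)$, where
\[
a_j=\Bigl(\frac{k!^2}{k^j\,(2k-j)!}\Bigr)^2,\qquad N_j(\pi)=\sum_{\substack{|S|=|S'|=j\\ S\sim_\pi S'}}w(S,S')\,w(\pi(S),\pi(S')).
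\]
\end{lemma}

\begin{proof}
Take two $k$-sets of uniform points that share $j$ points. Then $\|F_j\|^2$ is $k!^2$ times the probability that both form $\pi$. The horizontal and vertical orders of the $2k-j$ points are independent and uniform.

A favourable pair of orders is specified as follows. Choose the horizontal ranks $S$ and $S'$ of the shared points in the two sets; they must satisfy $S\sim_\pi S'$. Choose how the other points interleave horizontally, in $w(S,S')$ ways, and vertically, in $w(\pi(S),\pi(S'))$ ways. Finally label the points, in $j!\,(k-j)!^2$ ways. Thus $\|F_j\|^2=k!^2\,j!\,(k-j)!^2N_j/(2k-j)!^2$, which is the claim.
\end{proof}

We record that
\begin{equation}\label{eq_a}
\frac{a_{j+1}}{a_j}=\Bigl(2-\frac jk\Bigr)^2\le4,\qquad a_0=\binom{2k}k^{-2}\le4k\,16^{-k},\qquad a_0\sim\pi k\,16^{-k}.
\end{equation}

\subsection{Upper bound for all patterns}

Define $w$ in the same way for paths from $(0,0)$ to $(a,b)$. Let $Q_r(a,b)$ be the sum of $w^2$ over all choices of $r$ pins, so that $Q_0(a,b)=\binom{a+b}a^2$.

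\begin{lemma}\label{lemma_Q}
For all $a,b,r\ge0$ we have $Q_r(a,b)\le(C\sqrt{a+b})^r\,Q_0(a,b)$.
\end{lemma}

\begin{proof}
Splitting at the first pin gives
\[
Q_r(a,b)=\sum_{i,i'}\binom{i+i'-2}{i-1}^2Q_{r-1}(a-i,b-i').
\]
By induction, it is enough to treat $r=1$ and $a,b\ge1$.

Put $T=a+b$ and $q=ab/(T(T-1))\le1/2$. For a single pin $(i,i')$, the ratio $w/\binom Ta$ is the probability that a uniform east--north path makes an east step and then a north step from $(i-1,i'-1)$. This equals $q\,\P(H_m=i-1)$, where $m=i+i'-2$ and $H_m$ counts the east steps among the first $m$ of $T-2$ shuffled steps, $a-1$ of which go east. Hence
\[
\frac{Q_1(a,b)}{Q_0(a,b)}\le q^2\sum_{m=0}^{T-2}\max_i\P(H_m=i).
\]
If $\min(a,b)=1$, then $q=1/T$ and this is at most $1$. Otherwise
\[
\Var(H_m)=\frac{m(T-2-m)}{T-3}\cdot\frac{(a-1)(b-1)}{(T-2)^2}\ge\frac q{16}\min(m,T-2-m).
\]
Proposition \ref{prop_hyp} then bounds the ratio by $Cq^{3/2}\sum_m(1+\min(m,T-2-m))^{-1/2}\le C\sqrt T$.
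\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_var}(b)]
Fix $(i,i')$ and write $w(i,i')$ for $w(\{i\},\{i'\})$. Sum $w(S,S')^2$ over the pairs of $j$-sets that have $(i,i')$ as a pin. The other $j-1$ pins lie in two rectangles, one before and one after $(i,i')$. By Lemma \ref{lemma_Q}, this sum is at most $j\,(C\sqrt k)^{j-1}w(i,i')^2$.

If $S\sim_\pi S'$ and $(i,i')$ is a pin of $(S,S')$, then $(\pi(i),\pi(i'))$ is a pin of $(\pi(S),\pi(S'))$. The map $(S,S')\mapsto(\pi(S),\pi(S'))$ is injective. By the Cauchy--Schwarz inequality, the terms of $N_j$ having $(i,i')$ as a pin add up to at most
\[
j\,(C\sqrt k)^{j-1}\,w(i,i')\,w(\pi(i),\pi(i')).
\]
Summing over $(i,i')$ counts each term of $N_j$ exactly $j$ times. So $N_j\le(C\sqrt k)^{j-1}N_1$, and we conclude with \eqref{eq_a}.
\end{proof}

\subsection{Upper bound for the increasing pattern}

\begin{proof}[Proof of Theorem \ref{thm_var}(c)]
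Here $N_j=Q_j(k,k)$. Group the terms according to the numbers $m_l=d_l+d'_l$, whose sum is $2(k-j)$. Let $H_0,\dots,H_j$ be independent with $\P(H_l=d)=\binom{m_l}d^2/\binom{2m_l}{m_l}$. Then
\[
N_j=\sum_{m_0+\dots+m_j=2(k-j)}\ \prod_{l=0}^j\binom{2m_l}{m_l}\cdot\P(H_0+\dots+H_j=k-j).
\]
Each $H_l$ is hypergeometric with variance at least $m_l/8$, so their sum has variance at least $(k-j)/4$. By Proposition \ref{prop_hyp}, the probability is at most $C(1+k-j)^{-1/2}\le C\sqrt{j/k}$. For fixed $j$ it is at most $(1+o(1))\sqrt{2/(\pi k)}$, uniformly in the $m_l$.

The sum of the products is
\[
[z^{2(k-j)}](1-4z)^{-(j+1)/2}=16^{k-j}\frac{\Gamma\bigl(2(k-j)+\frac{j+1}2\bigr)}{\Gamma(\frac{j+1}2)\,(2(k-j))!}\le16^{k-j}\frac{(2k)^{(j-1)/2}}{\Gamma(\frac{j+1}2)},
\]
because $\Gamma(x+t)/\Gamma(x)\le(x+t)^t$ for $t\ge0$. With \eqref{eq_a}, we see that $A_j$ is at most $C\sqrt j$ times, and for fixed $j$ at most $1+o(1)$ times, the quantity
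\[
\frac{\sqrt\pi\,(k/8)^{j/2}}{\Gamma(\frac{j+1}2)}=\Bigl(\frac k2\Bigr)^{j/2}\frac{\Gamma(1+j/2)}{j!}.\qedhere
\]
\end{proof}

\subsection{Upper bound on average}

Regard the pins of $(S,S')$ as the edges $s_l\to s'_l$ of a directed graph on $[k]$. Since $s_l\mapsto s_l'$ is increasing, the components of this graph are loops, directed paths and isolated vertices. (The same observation is used in \cite{HeKwan}.) The \emph{type} of $(S,S')$ is $(f,\mathbf m)$, where $f$ is the number of loops and $m_\ell$ is the number of paths with $\ell\ge1$ edges. We write
\[
r=\sum_\ell\ell m_\ell=j-f,\qquad p=\sum_\ell m_\ell,\qquad\mathbf m!=\prod_\ell m_\ell! .
\]
Only types with $r+p\le k-f$ occur, and sums over types are restricted to these. Let $W(f,\mathbf m)$ be the sum of $w(S,S')$ over the pairs of type $(f,\mathbf m)$. In particular,
\begin{equation}\label{eq_W}
W_f:=W(f,\mathbf 0)=[z^{k-f}](1-4z)^{-(f+1)/2}=4^{k-f}\frac{\Gamma(k-\frac{f-1}2)}{\Gamma(\frac{f+1}2)\,(k-f)!}.
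\end{equation}

\begin{lemma}\label{lemma_W}
We have $W(f,\mathbf m)\le W_f\,(k-f)^p/\mathbf m!$. If $p=r$, then for fixed $f$ and $r$,
\[
W(f,\mathbf m)\le(1+o(1))\,W_f\,\frac{(k/2)^r}{r!}.
\]
\end{lemma}

\begin{proof}
Call $(i,i')$ a \emph{turn} of a path if the path goes from $(i-1,i'-1)$ to $(i,i')$ by one east and one north step, in either order. For each $i$, a path has at most two turns of the form $(i,i')$.

Take a path counted by $W(f,\mathbf m)$. Replace each of its $r$ diagonal steps that do not correspond to loops by a turn, which can be done in $2^r$ ways. The result is a path counted by $W_f$ with $r$ marked turns, and the construction is injective. On a given path, at most $(k-f)^p\,2^r/\mathbf m!$ sets of turns can arise: choose the starting vertices of the $p$ directed paths, then follow the edges. This gives the first bound.

Now fix $f$, $r$ and $\varepsilon>0$. A path counted by $W_f$ is determined by its $f$ pins and by a word of length $2(k-f)$ in two letters. Its turns correspond to changes of letter in this word. By Chernoff's bound, at most $k^f4^ke^{-c\varepsilon^2k}$ of these paths have more than $(1+\varepsilon)k$ turns. By \eqref{eq_W}, this is an exponentially small fraction of $W_f$. Each of the other paths carries at most $((1+\varepsilon)k)^r/r!$ sets of $r$ turns, and the second bound follows.
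\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_var}(d)]
The three conditions $S\sim_\pi S'$, $\pi(S)=T$ and $\pi(S')=T'$ say exactly that $\pi$ is an isomorphism from the graph of $(S,S')$ to that of $(T,T')$. There are $f!\,\mathbf m!\,(k-f-r-p)!$ isomorphisms if both pairs have type $(f,\mathbf m)$, and none if the types differ. By Lemma \ref{lemma_paths} and \eqref{eq_a},
\begin{equation}\label{eq_types}
\bar A_j=a_j\sum_{(f,\mathbf m)}W(f,\mathbf m)^2\frac{f!\,\mathbf m!}{(k)_{f+r+p}}
\le\sum_{(f,\mathbf m)}t_f\;4^r\Bigl(\frac{W(f,\mathbf m)}{W_f}\Bigr)^2\frac{\mathbf m!}{(k-f)_{r+p}},
\end{equation}
where the sums run over the types with $f+r=j$, and $t_f=a_fW_f^2/\binom kf$.

We first estimate $t_f$. By \eqref{eq_a} and \eqref{eq_W} we have $t_0=1$, $t_1\le1$ and
\[
\frac{t_{f+2}}{t_f}=\frac{(2k-f)^2(k-f)(k-f-1)}{16k^4}\cdot\frac{f+2}{f+1}\le\frac14\cdot\frac{f+2}{f+1}.
\]
Hence $t_f\le2(f+1)2^{-f}$. For fixed $f$, the same formulas give
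\[
t_f\to\frac{4^{-f}\,\pi\,f!}{\Gamma(\frac{f+1}2)^2}=\kappa_f .
\]

Next let $r\ge1$. We use Lemma \ref{lemma_W} and the inequality $(k-f)_{r+p}\ge((k-f)/e)^{r+p}$. The factor multiplying $t_f$ in \eqref{eq_types} is then at most
\begin{equation}\label{eq_factor}
\frac{(4e^2)^r\,(k-f)^{p-r}}{\mathbf m!}\le\frac{(4e^2)^r\,r^{p-r}}{\mathbf m!}.
\end{equation}
For given $r$ and $p$, the sum of $1/\mathbf m!$ equals $\binom{r-1}{p-1}/p!\le2^r/p!$. So the sum of \eqref{eq_factor} over all $\mathbf m$ with given $r$ is at most $(8e^3/r)^r$. Therefore
\[
\bar A_j\le2(j+1)2^{-j}\Bigl(1+\sum_{r\ge1}(16e^3/r)^r\Bigr)\le Cj2^{-j}.
\]

Finally, fix $j$ and let $k\to\infty$. By the left-hand side of \eqref{eq_factor}, the types with $p<r$ contribute $\mathcal O(1/k)$. For each $f$ there is one type with $p=r$, and it has $\mathbf m!=r!$. By Lemma \ref{lemma_W}, it contributes at most
\[
(1+o(1))\,t_f\;4^r\,\frac{(k/2)^{2r}}{r!^2}\cdot\frac{r!}{k^{2r}}\ \longrightarrow\ \frac{\kappa_f}{r!}.
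\]
Summing over $f$ completes the proof.
\end{proof}

\end{document}
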